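\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsfonts}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\HH}{\mathcal{H}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\pf}{\noindent{\bf Proof:} }
\newcommand{\eop}{\hfill$\Box$\medskip}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{rmk}{Remark}

\title{Effective Transfers via Envelopes:\\ A short proof of the discrete weak KAM theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bowles and Ghoussoub that attaches to every weak$^*$-continuous backward linear transfer a critical constant, an {\it effective transfer}, and an idempotent {\it effective Kantorovich operator} whose range is the set of weak KAM solutions. The operator is defined in one step: its value at $f$ is the infimum of the critical subsolutions that lie above some iterate of $f$. These subsolutions form a family that is stable under the Kantorovich operator and under finite minima, and the theorem is read off from this stability. No asymptotics of iterates or of convolution powers, and no chains of measures, are needed. We then check that the effective transfer so obtained is the original one, and recover its finer properties.
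\end{abstract}

\tableofcontents

\section{Introduction}

Many ways of correlating two probability distributions, such as weak and stochastic mass transports, do not come from a cost between points, yet retain one half of the Kantorovich duality. Bowles and Ghoussoub \cite{BG1} made this half into the definition of a {\it linear transfer}. They showed that, for continuous transfers, it is enough to support a weak KAM theory in the spirit of Fathi \cite{Fa} and Bernard-Buffoni \cite{BB}. Our purpose is to give a simpler proof of that result.

Throughout, $X$ is a compact metric space and $C(X)$ carries the supremum norm. The space $\MM(X)$ of signed measures and its compact subset $\PP(X)$ of probability measures carry the weak$^*$ topology. All integrals are over $X$.

\begin{defn}\rm
Let $\T:\PP(X)\times\PP(X)\to\R\cup\{+\infty\}$ be proper, bounded below, convex and lower semi-continuous. It is a {\it backward linear transfer}, with {\it Kantorovich operator} $T:C(X)\to C(X)$, if
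\begin{equation}\label{legendre}
\sup\Big\{\int f\,d\nu-\T(\mu,\nu);\ \nu\in\PP(X)\Big\}=\int Tf\,d\mu
\quad\hbox{for all $f\in C(X)$, $\mu\in\PP(X)$.}
\end{equation}
The {\it inf-convolution} of two transfers is $\T\star\T'(\mu,\nu)=\inf\{\T(\mu,\sigma)+\T'(\sigma,\nu);\ \sigma\in\PP(X)\}$.
\end{defn}

The definition in \cite{BG1} also allows semi-continuous $Tf$, and disregards those $\mu$ for which $\T(\mu,\cdot)\equiv+\infty$. Neither possibility arises for the transfers in the following theorem.

\begin{thm}[Bowles-Ghoussoub {\cite[Theorem 2]{BG1}}]\label{main}
Let $\T$ be a backward linear transfer that is real-valued and weak$^*$-continuous on $\PP(X)\times\PP(X)$, with Kantorovich operator $T$. There are a constant $c\in\R$ and a backward linear transfer $\T_\infty$, with Kantorovich operator $T^\infty:C(X)\to C(X)$, for which the following hold.
\begin{enumerate}
\item $\T_\infty=(\T+c)\star\T_\infty$ and $\T_\infty=\T_\infty\star\T_\infty$.
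\item $T^\infty\circ T^\infty=T^\infty$.
\item $-c=\min\{\T(\mu,\mu);\ \mu\in\PP(X)\}$. Every minimizer $\bar\mu$ belongs to $\mathcal A:=\{\mu;\ \T_\infty(\mu,\mu)=0\}$, and $(\bar\mu,\bar\mu)$ belongs to $\mathcal D:=\{(\mu,\nu);\ \T(\mu,\nu)+\T_\infty(\nu,\mu)=-c\}$.
\item A function $u\in C(X)$ satisfies $T^nu-nc=u$ for all $n\in\N$ if and only if $u=T^\infty f$ for some $f\in C(X)$.
\end{enumerate}
\end{thm}

The minimizers in 3) are the {\it Mather measures}, and the functions in 4) are the {\it weak KAM solutions}. In \cite{BG1}, assertion 3) is stated for one minimizer only.

The original proof has four stages. The constant is found from the growth of the convolution powers $\T_n=\T\star\cdots\star\T$, by equicontinuity together with sub- and super-additivity. After normalizing $c=0$, the operator is built by two successive passages to the limit,
\begin{equation}\label{double}
T^\infty f=\lim_{n\to\infty}T^n\Big(\limsup_{m\to\infty}T^mf\Big).
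\end{equation}
An infinite chain of intermediate measures then shows that $\mathcal A$ is non-empty and that $\T_\infty$ factors through it. Finally, Ces\`aro averages along a second chain produce a Mather measure in $\mathcal A$. The expanded version \cite{BG2} also proceeds by iteration. The later paper \cite{BG3} treats operators with semi-continuous values, and handles limits of iterates by extending $T$ to a Choquet capacity. A monograph on the subject is announced in \cite{G}, which reproduces only its front matter, so our comparison does not extend to its proofs.

We shall instead take for $c$ the least constant such that $Tu\leq u+c$ has a solution, normalize $c=0$, and set
\begin{equation}\label{envelope}
T^\infty f(x):=\inf_{u\in\HH(f)}u(x),\quad\hbox{where}\quad
\HH(f):=\{u\in C(X);\ Tu\leq u,\ \hbox{and $T^nf\leq u$ for some $n\geq0$}\}.
\end{equation}
The infimum is a fixed point because $T$ lowers each member of $\HH(f)$ without leaving $\HH(f)$. The inequality that keeps the infimum finite is also the one that puts the Mather measures in $\mathcal A$. Thus one envelope replaces the two limits in (\ref{double}), and the study of $\T_n$ and both chains of measures drop out. We work only with continuous functions and quote only three textbook results:
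\begin{itemize}
\item a continuous convex function on $C(X)$ has a subgradient in $\MM(X)$ at every point (Hahn-Banach);
\item a proper convex weak$^*$ lower semi-continuous function on $\MM(X)$ equals its second Legendre transform (Fenchel-Moreau);
\item a bounded equicontinuous sequence in $C(X)$ has a convergent subsequence (Arzel\`a-Ascoli).
\end{itemize}

Several ingredients are known, and are reproved here to keep the paper self-contained. Lemma \ref{dual} is in \cite{BG1}. The inf-max formula for $c$ in Lemma \ref{critical} is an additive Collatz-Wielandt formula (see \cite{AGN}). For transfers it is derived from Sion's theorem in \cite[Section 3]{BG3}, where one also finds inequality (\ref{basic}) for Mather measures. Viewing Mather measures as subgradients of the critical value with respect to a potential goes back to Ma\~n\'e \cite{Man}. That the iterates of a subsolution decrease to a solution underlies the spectral projector of Akian-Gaubert \cite[Lemma 3.3]{AG}, and is used in \cite{BG3}. Envelopes of subsolutions belong to Perron's method, and long-time profiles of Hamilton-Jacobi equations are known to be given by two successive envelopes; see for instance \cite[Section 6]{BM}. Our contribution is the choice of the family $\HH(f)$, which we have not seen elsewhere, and the resulting route to Theorem \ref{main}.

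In Section 2 we set up the duality and identify the constant. In Section 3 we study the envelope and complete the proof. Section 4 is not needed for the theorem. It shows that (\ref{double}) and (\ref{envelope}) agree, and recovers the additional properties of $\T_\infty$ that \cite{BG1} establishes along the way.

\section{Convex operators and the critical constant}

\begin{defn}\rm
As in \cite{BG1}, a map $S:C(X)\to C(X)$ is called a {\it convex operator} if it is monotone and convex for the pointwise order, and if $S(f+a)=Sf+a$ for all $a\in\R$.
\end{defn}

Compositions of convex operators are convex operators. Applying $S$ to $f\leq g+\|f-g\|$ shows that $S$ is $1$-Lipschitz, so each convex map $f\mapsto Sf(x)$ is weakly lower semi-continuous. These last two properties, which are listed separately in \cite{BG1}, are therefore automatic.

\begin{lem}\label{HB}
Let $\Gamma:C(X)\to\R$ be monotone and convex, with $\Gamma(f+a)=\Gamma(f)+a$ for $a\in\R$. For each $f\in C(X)$, there is $\nu\in\PP(X)$ such that $\Gamma(f+g)\geq\Gamma(f)+\int g\,d\nu$ for all $g\in C(X)$.
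\end{lem}

\pf Being convex and $1$-Lipschitz, $\Gamma$ has a subgradient $\nu\in\MM(X)$ at $f$. It is a probability measure because $\int g\,d\nu\leq\Gamma(f+g)-\Gamma(f)\leq\max g$ for all $g$. \eop

To a convex operator $S$ we associate the functional on $\PP(X)\times\PP(X)$ given by
\begin{equation}\label{TS}
\T_S(\mu,\nu):=\sup\Big\{\int f\,d\nu-\int Sf\,d\mu;\ f\in C(X)\Big\}.
\end{equation}

\begin{lem}\label{dual}
If $S$ and $R$ are convex operators, then $\T_S$ is a backward linear transfer with Kantorovich operator $S$, and $\T_S\star\T_R=\T_{S\circ R}$.
\end{lem}

\pf By (\ref{TS}), $\T_S$ is convex, lower semi-continuous and bounded below, and $\int f\,d\nu-\T_S(\mu,\nu)\leq\int Sf\,d\mu$. Equality holds for the measure $\nu$ given by Lemma \ref{HB} at $f$ for $\Gamma(g)=\int Sg\,d\mu$. This gives both properness and (\ref{legendre}).

The function $\nu\mapsto\T_S\star\T_R(\mu,\nu)$ is convex and bounded below, and it is lower semi-continuous since $\PP(X)$ is compact. Its Legendre transform at $f$ is
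\[
\sup_{\sigma,\nu}\Big\{\int f\,d\nu-\T_R(\sigma,\nu)-\T_S(\mu,\sigma)\Big\}
=\sup_\sigma\Big\{\int Rf\,d\sigma-\T_S(\mu,\sigma)\Big\}=\int S(Rf)\,d\mu,
\]
so it equals $\T_{S\circ R}(\mu,\cdot)$ by Fenchel-Moreau. \eop

From now on, $\T$ and $T$ are as in Theorem \ref{main}. Taking $\mu=\delta_x$ in (\ref{legendre}) gives $Tf(x)=\sup_\nu\{\int f\,d\nu-\T(\delta_x,\nu)\}$. Hence $T$ is a convex operator, and
\begin{equation}\label{equi}
|Tf(x)-Tf(y)|\leq\rho(x,y):=\max_{\nu\in\PP(X)}|\T(\delta_x,\nu)-\T(\delta_y,\nu)|\quad\hbox{for all $f\in C(X)$.}
\end{equation}
The function $\rho$ vanishes on the diagonal, and it is continuous because $\T$ is uniformly continuous. Note also that $\T=\T_T$ by Fenchel-Moreau, and in particular
\begin{equation}\label{basic}
\int(f-Tf)\,d\mu\leq\T(\mu,\mu)\quad\hbox{for all $f\in C(X)$, $\mu\in\PP(X)$.}
\end{equation}

\begin{lem}\label{critical}
The infimum $c:=\inf\{\max(Tf-f);\ f\in C(X)\}$ is finite and attained, and $-c=\min\{\T(\mu,\mu);\ \mu\in\PP(X)\}$.
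\end{lem}

\pf By (\ref{basic}), $-c\leq\T(\mu,\mu)$ for every $\mu$, so $c$ is finite. Since $Tf\leq f+a$ implies $T(Tf)\leq Tf+a$, a minimizing sequence $(f_k)$ remains minimizing when $f_k$ is replaced by $Tf_k-\min Tf_k$. The new sequence is bounded and equicontinuous by (\ref{equi}), so a subsequence converges uniformly to a minimizer.

Now consider
\[
\Gamma(g):=\inf\{\max(g+Tf-f);\ f\in C(X)\}.
\]
We have $|\Gamma(g)-c|\leq\|g\|$, and $\Gamma$ is monotone and commutes with constants. It is convex since $\max(g+Tf-f)$ is jointly convex in $(f,g)$. Lemma \ref{HB} at the origin yields $\bar\mu\in\PP(X)$ such that
\[
c+\int(f-Tf)\,d\bar\mu\leq\Gamma(f-Tf)\leq0\quad\hbox{for all $f\in C(X)$.}
\]
Taking the supremum over $f$ gives $\T(\bar\mu,\bar\mu)\leq-c$. \eop

\section{The effective Kantorovich operator as an envelope of subsolutions}

The transfer $\T+c$ has Kantorovich operator $T-c$, whose iterates are $T^n-nc$. We may therefore assume for the rest of the paper that $c=0$. Call $u\in C(X)$ a {\it subsolution} if $Tu\leq u$. By Lemma \ref{critical}, there is a subsolution $u_0$, and there is a Mather measure, that is, a measure $\bar\mu$ with $\T(\bar\mu,\bar\mu)=0$.

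\begin{prop}\label{key}
Formula (\ref{envelope}) defines a convex operator $T^\infty:C(X)\to C(X)$ such that
\begin{enumerate}
\item[(a)] $T\circ T^\infty=T^\infty$;
\item[(b)] $\int f\,d\bar\mu\leq\int T^\infty f\,d\bar\mu$ for every $f\in C(X)$ and every Mather measure $\bar\mu$;
\item[(c)] $T^\infty f=f$ whenever $Tf=f$.
\end{enumerate}
\end{prop}

\pf Fix $f$ and a Mather measure $\bar\mu$. The family $\HH(f)$ contains $u_0+\|f-u_0\|$. If $u$ is a subsolution and $T^nf\leq u$, then
\[
T^{n+1}f\leq Tu\leq u\quad\hbox{and}\quad T(Tu)\leq Tu.
\]
So $\HH(f)$ is stable under $T$, and each of its members lies above $T^nf$ for {\it all} large $n$. Since $T(u\wedge v)\leq Tu\wedge Tv$, it is also stable under finite minima. By (\ref{basic}), the sequence $\int T^nf\,d\bar\mu$ is non-decreasing, hence
\begin{equation}\label{lower}
\int f\,d\bar\mu\leq\int u\,d\bar\mu\quad\hbox{for all $u\in\HH(f)$.}
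\end{equation}

Let $w:=T^\infty f$. Since $T$ lowers each member of $\HH(f)$ and preserves $\HH(f)$, we have $w=\inf\{Tu;\ u\in\HH(f)\}$. These functions $Tu$ are bounded below by $\int f\,d\bar\mu-\max\rho$, in view of (\ref{equi}) and (\ref{lower}). Thus $w$ is finite and satisfies $|w(x)-w(y)|\leq\rho(x,y)$, so it is continuous.

Given $\varepsilon>0$, the open sets $\{u<w+\varepsilon\}$, $u\in\HH(f)$, cover $X$. Taking the minimum over a finite subcover, as in Dini's theorem, we get $u_\varepsilon\in\HH(f)$ with
\begin{equation}\label{squeeze}
w\leq Tu_\varepsilon\leq u_\varepsilon\leq w+\varepsilon.
\end{equation}
As $\varepsilon\to0$, both $u_\varepsilon$ and $Tu_\varepsilon$ tend uniformly to $w$. This gives $Tw=w$, which is (a), and it turns (\ref{lower}) into (b). If $Tf=f$, then $f$ is the least element of $\HH(f)$, which is (c).

Finally, since every $T^n$ is a convex operator, we have for $a\in\R$ and $\lambda\in[0,1]$,
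\begin{gather*}
\HH(g)\subset\HH(f)\ \hbox{ if $f\leq g$},\qquad \HH(f+a)=\HH(f)+a,\\
\lambda\HH(f)+(1-\lambda)\HH(g)\subset\HH(\lambda f+(1-\lambda)g),
\end{gather*}
where the last inclusion uses a common large $n$. Taking infima shows that $T^\infty$ is a convex operator. \eop

\noindent{\bf Proof of Theorem \ref{main}:} By (a) and (c), $T^\infty$ is a retraction of $C(X)$ onto the fixed points of $T$. This is 2) and 4). By Lemma \ref{dual}, $\T_\infty:=\T_{T^\infty}$ is a backward linear transfer with Kantorovich operator $T^\infty$, and the identities $T\circ T^\infty=T^\infty=T^\infty\circ T^\infty$ become 1). The first part of 3) is in Lemma \ref{critical}. If $\bar\mu$ is any Mather measure, then
\[
\T_\infty(\bar\mu,\bar\mu)=\sup\Big\{\int(f-T^\infty f)\,d\bar\mu;\ f\in C(X)\Big\}=0,
\]
since the integral is non-positive by (b), and vanishes for $f=T^\infty0$. Hence $\bar\mu\in\mathcal A$ and, as $\T(\bar\mu,\bar\mu)=0$, also $(\bar\mu,\bar\mu)\in\mathcal D$. \eop

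\section{Further properties of the effective transfer}

We now check that nothing has been lost by changing the construction. The proof of 1) below retraces the two limits of \cite{BG1}. The proof of 3) uses the chain argument of Bernard-Buffoni that is adapted there; it becomes shorter once $\T_\infty$ is seen to be continuous.

\begin{prop}
With the normalization $c=0$, the following hold.
\begin{enumerate}
\item $T^\infty$ is given by (\ref{double}). In particular, $\T_\infty$ is the generalized Peierls barrier of \cite{BG1}.
\item $\T_\infty=\T_n\star\T_\infty=\T_\infty\star\T_n$ for all $n\geq1$, and for all $\mu,\nu\in\PP(X)$,
\[
\sup\Big\{\int T^\infty f\,d(\nu-\mu);\ f\in C(X)\Big\}\leq\T_\infty(\mu,\nu)\leq\liminf_{n\to\infty}\T_n(\mu,\nu).
\]
\item $\T_\infty$ is real-valued and weak$^*$-continuous, and for all $\mu,\nu\in\PP(X)$,
\[
\T_\infty(\mu,\nu)=\min\{\T_\infty(\mu,\sigma)+\T_\infty(\sigma,\nu);\ \sigma\in\mathcal A\}.
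\]
\end{enumerate}
\end{prop}

\pf 1) Let $w=T^\infty f$. The iterates of $f$ are bounded since $\|T^mf-w\|\leq\|f-w\|$. By (\ref{equi}), the functions $s_k:=\sup_{m\geq k}T^mf$, $k\geq1$, are equicontinuous, so they decrease uniformly to $g:=\limsup_mT^mf$. From $Ts_k\geq s_{k+1}$ we get $Tg\geq g$. Every member of $\HH(f)$ lies above $g$, so $g\leq w$. Therefore $T^ng$ increases, uniformly by (\ref{equi}), to a fixed point $v$ with $g\leq v\leq w$. Given $\varepsilon>0$, we have $T^kf\leq s_k\leq v+\varepsilon$ for large $k$. Thus $v+\varepsilon\in\HH(f)$, and $w\leq v$.

2) Since $\HH(Tf)=\HH(f)$, we have $T^\infty\circ T=T^\infty=T\circ T^\infty$. Lemma \ref{dual} gives $\T_n=\T_{T^n}$ and the convolution identities. For the lower bound, restrict the supremum defining $\T_\infty$ to the range of $T^\infty$. For the upper bound, take $u_\varepsilon\in\HH(f)$ as in (\ref{squeeze}). For all large $n$,
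\[
\T_n(\mu,\nu)\geq\int f\,d\nu-\int u_\varepsilon\,d\mu\geq\int f\,d\nu-\int T^\infty f\,d\mu-\varepsilon.
\]
Take the lower limit in $n$, then the supremum over $f$ and $\varepsilon$.

3) By 2), $\T_\infty=\T\star\T_\infty\star\T$ is the infimum of the non-empty equicontinuous family
\[
(\mu,\nu)\mapsto\T(\mu,\sigma)+\T_\infty(\sigma,\tau)+\T(\tau,\nu),\quad\hbox{where $\T_\infty(\sigma,\tau)<+\infty$.}
\]
Being bounded below, it is finite and continuous. Fix $\mu,\nu$ and write $\varphi=\T_\infty(\mu,\cdot)$. Starting from $\sigma_0=\nu$, use $\T_\infty=\T_\infty\star\T_\infty$ and compactness to choose $\sigma_{k+1}$ with $\varphi(\sigma_k)=\varphi(\sigma_{k+1})+\T_\infty(\sigma_{k+1},\sigma_k)$. Summing these identities and using the triangle inequality for $\T_\infty$, we get
\[
\varphi(\sigma_k)\geq\varphi(\sigma_l)+\T_\infty(\sigma_l,\sigma_k)\geq\varphi(\sigma_k)\quad\hbox{for $l>k$.}
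\]
Letting $l\to\infty$ along a subsequence with limit $\sigma$ gives $\varphi(\sigma_k)=\varphi(\sigma)+\T_\infty(\sigma,\sigma_k)$ for all $k$. Letting $k\to\infty$ along the same subsequence shows that $\sigma\in\mathcal A$, while $k=0$ gives $\T_\infty(\mu,\nu)=\T_\infty(\mu,\sigma)+\T_\infty(\sigma,\nu)$. By the triangle inequality, no other $\sigma$ gives a smaller value. \eop

\begin{rmk}{\bf Operators with equicontinuous range:} \rm
In the proof of Theorem \ref{main}, the finiteness and continuity of $\T$ served only to obtain (\ref{equi}) and $c>-\infty$. The latter holds for any convex operator, since $Tf(x)-f(x)\geq T0(x)$ at a minimum point $x$ of $f$. The same proof therefore gives the four conclusions for $\T=\T_T$, whenever $T$ is a convex operator satisfying $|Tf(x)-Tf(y)|\leq\rho(x,y)$ for all $f$, with $\rho$ continuous and zero on the diagonal. An example is the entropic operator
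\[
Tf(x)=\log\int e^{f(y)-A(x,y)}\,dm(y),\qquad A\in C(X\times X),\ m\in\PP(X),
\]
whose transfer $\T_T(\mu,\nu)$ is infinite unless $\nu\ll m$.
\end{rmk}

\end{document}
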